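\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\OR}{\mathrm{OR}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\prt}{\mathrm{part}}

\begin{document}

\title{Overlapping Tracks: \\ Separating OR-Circuits from SUM-Circuits \\ by a Nearly Linear Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine, up to one logarithmic factor, how much smaller an OR-circuit for a Boolean matrix can be than a SUM-circuit. Both kinds of circuit represent a bipartite graph by merging its edges into shared tracks, as a confluent drawing does, but only an OR-circuit may realize an edge more than once. We construct $n\times n$ matrices that have OR-circuits of size $O(n)$ and need SUM-circuits of size $\Omega(n^2/\log^2 n)$. The previous bound was $\Omega(n^{3/2}/\log^2 n)$, and size $O(n^2/\log n)$ always suffices. For depth two we find the exact order of growth: the largest ratio between the minimum weights of a biclique partition and of a biclique cover is $\Theta(n/\log^2 n)$. We also give an explicit family of matrices with a gap of $n^{1-o(1)}$.
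\end{abstract}

\section{Introduction}

A dense graph can often be stored in far less space than its list of edges. If every vertex of a set $X$ is adjacent to every vertex of a set $Y$, then the $|X||Y|$ edges of this \emph{biclique} can be routed through one junction, using only $|X|+|Y|$ connections. Dickerson, Eppstein, Goodrich, and Meng~\cite{degm} based their \emph{confluent drawings} on this kind of merging. In such a drawing, two vertices are adjacent when a route along the tracks leads from one to the other. Representations by bicliques are also used in graph compression~\cite{fm} and computational geometry~\cite{aaas}. Without the requirement of planarity, directed systems of tracks are the \emph{rectifier networks} of circuit complexity~\cite{lup,js}.

Any such representation involves a choice: may an edge have several routes? The definition in~\cite{degm} allows this, while the later \emph{strict} confluent drawings~\cite{strict} forbid it. The choice matters when the tracks are used for computation. If each junction takes the OR of its inputs, repeated routes do no harm. If each junction adds its inputs, a repeated route counts a neighbor twice. The two kinds of network are therefore called \emph{OR-circuits} and \emph{SUM-circuits}. We ask how large the ratio of their minimum sizes can be, for a bipartite graph with $n$ vertices on each side.

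\subsection{Related Prior Work}

Lupanov~\cite{lup} showed that $O(n^2/\log n)$ connections always suffice, even for a SUM-circuit of depth two. It follows that the ratio is $O(n/\log n)$. In 2013, Find, G\"o\"os, J\"arvisalo, Kaski, Koivisto, and Korhonen~\cite{find} used tensor products to construct matrices that have OR-circuits of size $O(n)$ and need SUM-circuits of size $\Omega(n^{3/2}/\log^2 n)$. This left the exponent of the largest ratio between $1/2$ and $1$, and we know of no improvement since. In contrast, the ratio of OR-circuit size to XOR-circuit size is known to reach $n^{1-o(1)}$~\cite{gs}, and even $\Omega(n/\log^2 n)$~\cite{find}. The monograph of Jukna and Sergeev~\cite{js} surveys these questions.

In depth two, the problem is to compare biclique covers with biclique partitions. The largest separation that we know of is roughly logarithmic, and comes from work of Pinto~\cite{pinto} (see also~\cite{js}). Depth-two circuits for the disjointness matrix have been studied in detail (e.g., see~\cite{cils,ye}).

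The standard lower bound for unrestricted depth is due to Nechiporuk, Mehlhorn, and Pippenger (see~\cite{js,meh,pip}). It says that a graph with $|E|$ edges and no $K\times K$ biclique needs $|E|/K^2$ connections. This bound holds for both kinds of circuit, so it cannot separate them by itself.

\subsection{Our Results}

We show that the exponent is $1$. More precisely, we prove the following.
\begin{itemize}
\item Some graphs have OR-circuits of size $O(n)$ and need SUM-circuits of size $\Omega(n^2/\log^2 n)$ at any depth (Theorem~\ref{thm:three}). The OR-circuits have depth three, and each edge has a bounded number of routes.
\item The largest ratio between the minimum weights of a biclique partition and of a biclique cover is $\Theta(n/\log^2 n)$ (Theorems~\ref{thm:upper} and~\ref{thm:two}).
\item A family of graphs constructible in deterministic polynomial time has OR-circuits of size $n^{1+o(1)}$ and needs SUM-circuits of size $n^{2-o(1)}$ (Theorem~\ref{thm:explicit}).
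\end{itemize}
For unrestricted depth, a factor of $\log n$ remains between our bound and Lupanov's.

The main idea is to lay the tracks first and let them define the graph. We then ask which other merges that graph permits. Dickerson et al.\ ask the same question in their proofs of non-confluence, for graphs with very few bicliques. Our graphs have very large bicliques, but \emph{every} large biclique contains more than its share of the edges with several routes. Edge-disjoint large bicliques use up the supply of these edges while a constant fraction of the graph is still uncovered.

Section~\ref{sec:networks} gives the definitions. Section~\ref{sec:algorithm} describes an algorithm that turns a biclique cover into a partition. In Section~\ref{sec:penalties} we develop a lower bound that applies only to SUM-circuits, and in Section~\ref{sec:graphs} we apply it to three families of graphs.

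\section{Track Networks}
\label{sec:networks}

Throughout, $G=(L,R,E)$ is a bipartite graph with $|L|=|R|=n$ and at least one edge. We write $[q]=\{1,\ldots,q\}$, and $\log$ has base two. A \emph{track network} for $G$ is a directed acyclic graph such that:
\begin{itemize}
\item Its nodes are the vertices of $G$ and any number of additional \emph{junctions}.
\item No arc enters a vertex of $L$ or leaves a vertex of $R$.
\item A pair $(x,y)\in L\times R$ belongs to $E$ exactly when some directed path, called a \emph{route}, leads from $x$ to $y$.
\end{itemize}
We do not require planarity. The \emph{size} of a network is its number of arcs, and its \emph{depth} is the length of its longest route. The network is \emph{strict} if each edge has exactly one route.

Let $\OR(G)$ be the minimum size of a track network for $G$, and let $\SUM(G)$ be the minimum size of a strict one. These are the minimum numbers of wires in circuits of OR gates and of addition gates, respectively, that multiply a vector by the biadjacency matrix of $G$.

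A \emph{biclique} is a set $X\times Y\subseteq E$, and its \emph{weight} is $|X|+|Y|$. Let $\cov(G)$ be the minimum total weight of a family of bicliques whose union is $E$. Let $\prt(G)$ be the minimum when the bicliques must also be edge-disjoint. One junction per biclique gives a network of depth two, so
\[
\OR(G)\le\cov(G)\le\prt(G)\qquad\text{and}\qquad \OR(G)\le\SUM(G)\le\prt(G).
\]
We will need Lupanov's construction in the following form.

\begin{lem}[Lupanov~\cite{lup}]
\label{lem:lupanov}
The edges incident to any $a$ vertices on one side of $G$ have a biclique partition of weight $O(n+an/\log n)$.
\end{lem}

\begin{proof}
Split the $a$ vertices into $\lceil a/g\rceil$ groups of size at most $g=\lceil\frac12\log n\rceil$. For each nonempty subset $X$ of a group, join $X$ to the vertices whose neighborhood within that group is exactly $X$. Each group contributes weight at most $n+g2^g=O(n)$.
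\end{proof}

Each side of $G$ has at most $\min\{n,\OR(G)\}$ non-isolated vertices. Applying the lemma after discarding isolated vertices gives
\begin{equation}
\label{eq:trivial}
\SUM(G)\le\prt(G)=O\bigl(\OR(G)\cdot n/\log n\bigr).
\end{equation}

\section{A Partitioning Algorithm}
\label{sec:algorithm}

When the given network has depth two, we can save another logarithmic factor. Let $\mathcal C$ be a biclique cover, listed in a fixed order, and let $S(v)$ be the set of its bicliques that use the vertex $v$. Then $x\in L$ and $y\in R$ are adjacent exactly when $S(x)$ meets $S(y)$.

Suppose both sets have at most $t$ members. In the procedure below, $x$ and $y$ try to select a common member by announcing $O(t)$ bits. That small sets can be tested for intersection this cheaply is due to H{\aa}stad and Wigderson~\cite{hw}. Our procedure uses hashing into buckets followed by equality tests, as do Brody et al.~\cite{brody}.

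The procedure makes at most two attempts. Each attempt has its own independent, uniformly random functions $h:\mathcal C\to[t]$ and $g_1,\ldots,g_{9t}:\mathcal C\to\{0,1\}$. These are chosen once and used for all pairs $(x,y)$. A \emph{bucket} of $v$ consists of the members of $S(v)$ with a given value of $h$. A \emph{candidate} is a pair $(a,b)\in S(x)\times S(y)$ with $h(a)=h(b)$. Candidates are ordered by this common value, then by the rank of $a$ in its bucket of $x$, and then by the rank of $b$ in its bucket of $y$.

\medskip
\noindent\textsc{SelectTrack}($x,y$)\\
\textit{Input.} Vertices $x\in L$ and $y\in R$ with $|S(x)|,|S(y)|\le t$.\\
\textit{Output.} A member of $S(x)$ and a member of $S(y)$, or nothing.\\
1. for each of the two attempts\\
2. \quad $x$ and $y$ announce the sizes of their $t$ buckets\\
3. \quad for $j=1,\ldots,9t$, as long as a candidate remains\\
4. \qquad test the first remaining candidate $(a,b)$: $x$ announces $g_j(a)$ and $y$ announces $g_j(b)$\\
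5. \qquad if the two bits differ, discard $(a,b)$\\
6. \qquad else if $(a,b)$ has now passed $t$ tests, $x$ selects $a$, $y$ selects $b$, and both stop\\
7. select nothing
\medskip

\begin{theorem}
\label{thm:upper}
Every $G$ satisfies $\prt(G)=O(\cov(G)\cdot n/\log^2 n)$.
\end{theorem}

\begin{proof}
Take a cover of weight $w=\cov(G)$. We may assume $w\ge n$, since otherwise we can discard isolated vertices and replace $n$ by $w$. We may also assume that $n$ is large. Put $t=\lfloor(\log n)/100\rfloor$.

At most $w/t$ vertices have $|S(v)|>t$. Apply Lemma~\ref{lem:lupanov} to those in $L$, remove their edges, and then do the same for those in $R$. This costs weight $O(n+wn/\log^2 n)$. Run \textsc{SelectTrack} on all pairs of the remaining vertices.

A list of bucket sizes has at most $\binom{2t}{t}$ possible values, so it can be announced with $2t$ bits. An attempt therefore uses at most $22t$ bits, and there are at most $2^{44t}\le\sqrt n$ complete transcripts of announcements. Once the random functions are fixed, each announcement or selection by a vertex depends only on that vertex and on the earlier announcements. Hence the pairs with a given transcript $\tau$ form a product set $X_\tau\times Y_\tau$.

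For each $\tau$ and each $a\in\mathcal C$, join the vertices of $X_\tau$ that select $a$ to the vertices of $Y_\tau$ that select $a$. This gives a biclique contained in $a$. All these bicliques are edge-disjoint, and their total weight is at most $2n$ per transcript, or $2n^{3/2}$ in all. They contain every edge whose endpoints select the same biclique.

It remains to count the other edges. Fix an edge $(x,y)$ between remaining vertices. Call a candidate $(a,b)$ \emph{true} if $a=b$ and \emph{false} otherwise. Each attempt has a true candidate, and true candidates are never discarded. A test of a false candidate discards it with probability $1/2$, independently of the past. So a false candidate is selected with probability at most $2t^2 2^{-t}$.

The events $h(a)=h(b)$, for distinct unordered pairs of distinct bicliques, are pairwise independent and have probability $1/t$. Each such pair occurs at most twice in $S(x)\times S(y)$. The number of false candidates thus has mean at most $t$ and variance at most $2t$. By Chebyshev's inequality, it exceeds $2t$ with probability at most $2/t$. Suppose it does not exceed $2t$. The attempt can then end without a selection only if its first $8t$ tests are all of false candidates and cause at most $2t$ discards. By Hoeffding's inequality, this has probability at most $e^{-t}$.

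The edge is therefore missed with probability at most
\[
2t^22^{-t}+(2/t+e^{-t})^2=O(1/\log^2 n).
\]
For some choice of the random functions, only $O(n^2/\log^2 n)$ edges are missed. Make each of them a biclique of its own. Since $w\ge n$, the total weight is $O(wn/\log^2 n)$.
\end{proof}

\section{Lower Bounds for Strict Networks}
\label{sec:penalties}

In this section we give a certificate that a graph has no small strict network. We then describe a kind of random graph for which such a certificate exists.

\subsection{Penalties}

Let $K\ge2$ be an integer. A \emph{$K$-penalty} is a function $\varphi:E\to[0,\infty)$ whose average over every $K\times K$ biclique is at least $1$. Its \emph{surplus} is
\[
\Delta=|E|-\sum_{(x,y)\in E}\varphi(x,y).
\]
The next lemma combines the cutting argument behind the Nechiporuk--Mehlhorn--Pippenger bound with a weighting of the kind used for corruption bounds in communication complexity (e.g., see~\cite{bfs}).

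\begin{lem}
\label{lem:penalty}
If $G$ has a $K$-penalty with surplus $\Delta$, then
\[
\prt(G)\ge\frac{\Delta}{K}\qquad\text{and}\qquad \SUM(G)\ge\frac{\Delta-Kn}{K^2}.
\]
\end{lem}

\begin{proof}
Call a biclique \emph{wide} if both of its sides have at least $K$ vertices. By averaging over its $K\times K$ sub-bicliques, the total penalty of a wide biclique is at least its number of edges. Since penalties are nonnegative, any edge-disjoint family of wide bicliques leaves at least $\Delta$ edges uncovered. A biclique that is not wide has at most $K$ edges per unit of weight. This proves the first inequality.

Now take a strict network of size $s$. In topological order, assign to each node $v$ a set $X(v)\subseteq L$, and call $v$ \emph{light} if $|X(v)|<K$ and \emph{heavy} otherwise. For $x\in L$, let $X(x)=\{x\}$. For every other node $v$, let $X(v)$ be the union of $X(u)$ over the light in-neighbors $u$ of $v$. By induction, $x\in X(v)$ exactly when there is a path from $x$ to $v$ on which all nodes before $v$ are light. Let $Y(v)$ be the set of vertices of $R$ reachable from $v$, including $v$ itself if $v\in R$.

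For heavy $v$, the set $X(v)\times Y(v)$ is a biclique. It consists of the edges that have a route whose first heavy node is $v$. Each edge has only one route, so these bicliques are edge-disjoint. An edge $(x,y)$ in none of them has a route of light nodes, so $y$ is light and $x\in X(y)$. There are at most $Kn$ such edges.

Each arc contributes fewer than $K$ elements to the set at its head. Hence the sum of $|X(v)|$ over the heavy nodes is at most $Ks$, and the bicliques with $|Y(v)|<K$ contain at most $K^2s$ edges. All the other bicliques are wide. Therefore $\Delta\le Kn+K^2s$.
\end{proof}

\subsection{Sprinkled multiplicities}

From here through Section~\ref{sec:agreement}, we assume that $n$ is large and fix
\[
\lambda=1/100,\qquad K=\lceil 30000\ln n\rceil .
\]
Our random networks give each pair $(x,y)$ a binomial number $m(x,y)$ of routes, with mean $\lambda$. An average edge then has about $\lambda/2$ routes beyond its first. Inside a large biclique, we will show that most edges are already accounted for before most of the random routes are added. The added routes are then redundant, and they raise the average excess to at least $2\lambda/3$.

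Call a random function $m$ on a finite set $S$ of cells \emph{sprinkled} if its distribution is a mixture of distributions of the following form:
\begin{itemize}
\item Each cell starts with a fixed nonnegative integer value.
\item Independent trials are performed, each of which adds $1$ to at most one cell.
\item The expected amount $\lambda_c$ added to each cell $c$ is at most $2\lambda$, and
$\sum_{c\in S}\min\{\lambda_c,\lambda\}\ge0.9\lambda|S|$.
\end{itemize}

\begin{lem}
\label{lem:sprinkle}
If $m$ is sprinkled on $S$, then the event
\[
m(c)\ge1\text{ for all }c\in S\qquad\text{and}\qquad\sum_{c\in S}(m(c)-1)<\tfrac23\lambda|S|
\]
has probability at most $\exp(-|S|/10000)$.
\end{lem}

\begin{proof}
It suffices to treat one distribution of the mixture. Let $S_0$ be the set of cells that start at zero. There are two cases.

{\bf Case 1:} $|S_0|\ge|S|/10$. The event requires the total amount $T$ added by the trials to be at least $|S|/10$. But $T$ is a sum of independent zero-one variables with mean at most $|S|/50$, so $\mathbb E[2^T]\le e^{|S|/50}$. By Markov's inequality, the probability is at most $e^{|S|/50}\,2^{-|S|/10}\le e^{-|S|/25}$.

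{\bf Case 2:} $|S_0|<|S|/10$. Let $T$ be the amount added to cells outside $S_0$. It is a sum of independent zero-one variables, and
\[
\mathbb E[T]\ge0.9\lambda|S|-\lambda|S_0|\ge0.8\lambda|S|.
\]
If all the final values are positive, then $\sum_c(m(c)-1)\ge T$. So the event requires $T<\frac56\mathbb E[T]$. By the Chernoff bound, this has probability at most $e^{-\mathbb E[T]/72}\le e^{-|S|/9000}$.
\end{proof}

\begin{lem}
\label{lem:random}
Let $m$ be a random function on $L\times R$ such that each $m(x,y)$ is binomial with mean $\lambda$. Suppose that $m$ is sprinkled on $X\times Y$ for all $K$-element sets $X\subseteq L$ and $Y\subseteq R$. Then, for some outcome, the graph $G$ whose edges are the pairs with $m(x,y)\ge1$ satisfies
\[
\prt(G)=\Omega(n^2/\log n)\qquad\text{and}\qquad\SUM(G)=\Omega(n^2/\log^2 n).
\]
\end{lem}

\begin{proof}
On the edges, put $\varphi=\frac{3}{2\lambda}(m-1)$. By Lemma~\ref{lem:sprinkle} and a union bound over $X$ and $Y$, this fails to be a $K$-penalty with probability at most
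\[
n^{2K}\exp(-K^2/10000)\le n^{-K}.
\]

A binomial variable $M$ with mean $\lambda$ satisfies $\mathbb E[\max\{M-1,0\}]\le\mathbb E\binom M2\le\lambda^2/2$. Consequently $\Pr[M\ge1]\ge\lambda-\lambda^2/2$. The quantity $\Delta=|E|-\sum_E\varphi$ therefore has expectation at least
\[
\left(\lambda-\frac{\lambda^2}{2}-\frac{3\lambda}{4}\right)n^2\ge\frac{n^2}{500}.
\]
Since $\Delta\le n^2$ always, we have $\Delta\ge n^2/1000$ with probability at least $1/1000$. This exceeds $n^{-K}$, so in some outcome $\varphi$ is a $K$-penalty with surplus at least $n^2/1000$. Now apply Lemma~\ref{lem:penalty}.
\end{proof}

\subsection{Scattered labels}

To obtain trials that affect only one cell, we need vertices that rarely share a junction. Give each of $n$ vertices $x$ a label $(x_1,\ldots,x_t)\in[q]^t$. For a set $X$ of vertices, call the position $(x,i)\in X\times[t]$ \emph{private in $X$} if no other $x'\in X$ has $x'_i=x_i$. The labeling is \emph{scattered} if, for every set $X$ of $K$ vertices, at most $Kt/20$ positions fail to be private in $X$.

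\begin{lem}
\label{lem:labels}
If $t$ is a multiple of $40$ and $n(40eK/q)^{t/40}<1$, then a scattered labeling exists.
\end{lem}

\begin{proof}
Choose all symbols independently and uniformly. Fix $X$ and reveal its $Kt$ symbols one at a time. Call a position a \emph{repeat} if its symbol has already appeared in the same coordinate. Given the past, this happens with probability at most $K/q$. The number of non-private positions is at most twice the number of repeats. With $a=Kt/40$, the probability of $a$ or more repeats is at most
\[
\binom{Kt}{a}(K/q)^a\le(40eK/q)^a<n^{-K}.
\]
There are at most $n^K$ choices of $X$.
\end{proof}

\section{Some Graphs That Need Overlapping Tracks}
\label{sec:graphs}

We now give three families of graphs with small track networks and no small strict ones. The first has networks of linear size, the second has light biclique covers, and the third is explicit.

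\subsection{Unions of blown-up random graphs}

A graph on $O(\sqrt n)$ vertices can be blown up to $n$ vertices per side while keeping a network of linear size: all copies of a vertex merge at one junction. We superimpose a constant number of such networks.

\begin{theorem}
\label{thm:three}
For every large $n$ there is a graph $G$ with $\OR(G)=O(n)$ and $\SUM(G)=\Omega(n^2/\log^2 n)$. The network of linear size has depth three and at most $120$ routes per edge.
\end{theorem}

\begin{proof}
Let $t=120$ and $q=\lceil\sqrt n\,\rceil$. Then $n(40eK/q)^3$ tends to zero, so Lemma~\ref{lem:labels} gives scattered labelings of $L$ and of $R$. Fix them. For $i\in[t]$ and $a,b\in[q]$, choose independent bits $F_i(a,b)$, each equal to $1$ with probability $\lambda/t$.

The network has junctions $u_{i,a}$ and $v_{i,b}$. It has arcs $x\to u_{i,x_i}$ for $x\in L$, arcs $v_{i,y_i}\to y$ for $y\in R$, and an arc $u_{i,a}\to v_{i,b}$ whenever $F_i(a,b)=1$. Its size is at most $2tn+tq^2=O(n)$. The number of routes from $x$ to $y$ is
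\[
m(x,y)=\sum_{i=1}^t F_i(x_i,y_i),
\]
which is at most $120$ and is binomial with mean $\lambda$.

Fix $K$-element sets $X\subseteq L$ and $Y\subseteq R$. Consider the triples $(x,y,i)$ for which $(x,i)$ is private in $X$ and $(y,i)$ is private in $Y$. There are at least $K^2t-2K\cdot Kt/20=0.9K^2t$ of them. Different triples use different bits $F_i(x_i,y_i)$, and each of these bits affects only the cell $(x,y)$ of $X\times Y$.

Condition on all the other bits, and regard these bits as the trials. Each cell $c$ has $\lambda_c\le\lambda$, and $\sum_c\lambda_c\ge0.9\lambda K^2$. Thus $m$ is sprinkled on $X\times Y$, and Lemma~\ref{lem:random} completes the proof.
\end{proof}

The directed heuristic of~\cite{degm} repeatedly replaces the arcs of a biclique by a new junction. Such a step preserves the number of routes between any two vertices. So, starting from the graph of Theorem~\ref{thm:three} directed from $L$ to $R$, every sequence of these steps leaves $\Omega(n^2/\log^2 n)$ arcs, although a network with $O(n)$ arcs exists.

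\subsection{Agreement graphs}
\label{sec:agreement}

In an \emph{agreement graph}, the vertices have labels in $[q]^t$, and $x\in L$ is adjacent to $y\in R$ when their labels agree in at least one coordinate.

\begin{theorem}
\label{thm:two}
For every large $n$ there is an agreement graph $G$ with
\[
\cov(G)=O(n\log n),\qquad\prt(G)=\Omega(n^2/\log n),\qquad\SUM(G)=\Omega(n^2/\log^2 n).
\]
Hence the maximum of $\prt(G)/\cov(G)$ over all $G$ is $\Theta(n/\log^2 n)$.
\end{theorem}

\begin{proof}
Let $t=40K$ and $q=4000K$, so that $t/q=\lambda$. Since $n(e/100)^K<1$, Lemma~\ref{lem:labels} gives a scattered labeling of $L$. Fix it, and choose the labels of $R$ independently and uniformly.

For each $i\in[t]$ and $a\in[q]$, the vertices with symbol $a$ in coordinate $i$ form a biclique. These bicliques cover $G$ and have total weight at most $2tn=O(n\log n)$. The number $m(x,y)$ of agreements between $x$ and $y$ is binomial with mean $\lambda$.

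Fix $K$-element sets $X\subseteq L$ and $Y\subseteq R$. Call a symbol \emph{shared in coordinate $i$} if at least two members of $X$ have it there. Each coordinate has at most $K/2\le q/2$ shared symbols. For every $y\in Y$ and $i\in[t]$, reveal whether $y_i$ is shared, and if so reveal its value. The resulting agreements give the starting values of the cells of $X\times Y$.

Conditionally on this information, the unrevealed symbols $y_i$ are independent, and each is uniform on the symbols not shared in its coordinate. These are the trials. Each of them agrees with at most one member of $X$. It agrees with $x$ with probability between $1/q$ and $2/q$ if $(x,i)$ is private in $X$, and with probability zero otherwise. In particular, $\lambda_c\le2\lambda$ for every cell $c$.

The revealed symbols supply no trials, so we must also bound their number $J$. A coordinate with $k$ shared symbols has at least $2k$ non-private positions. All coordinates together thus have at most $Kt/40$ shared symbols. So $J$ is a sum of independent zero-one variables with mean at most $K^2t/(40q)=K^2/4000$, and
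\[
\Pr[J>K^2]\le\mathbb E[2^J]\,2^{-K^2}\le e^{K^2/4000}\,2^{-K^2}\le e^{-K^2/2}.
\]
Suppose that $J\le K^2=Kt/40$. Then at least $0.95K^2t-KJ\ge0.9K^2t$ triples $(x,y,i)$ have $(x,i)$ private and $y_i$ unrevealed. A cell $c$ with $k$ such triples has $k\le t$, and hence $\min\{\lambda_c,\lambda\}\ge k/q$. It follows that $\sum_c\min\{\lambda_c,\lambda\}\ge0.9\lambda K^2$.

Thus $m$ is sprinkled on $X\times Y$ conditionally on $J\le K^2$. The event in Lemma~\ref{lem:sprinkle} therefore has probability at most
\[
e^{-K^2/10000}+e^{-K^2/2}\le2e^{-K^2/10000}.
\]
The proof of Lemma~\ref{lem:random} uses sprinkling only to bound this probability. It now gives failure probability $2n^{-K}$ in place of $n^{-K}$, which is still less than $1/1000$. So the conclusion of that lemma holds, and both lower bounds follow. Theorem~\ref{thm:upper} supplies the matching upper bound on the ratio.
\end{proof}

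\subsection{An explicit family}

Our last construction uses a simpler penalty. We mark a very small set of edges that meets every large biclique.

The marked edges will be the unusually close pairs of points in a high-dimensional grid. The geometry is that used by Alon, Moitra, and Sudakov~\cite{ams} to decompose nearly complete graphs into large induced matchings. The unmarked edges will lie in a norm graph. Norm graphs were also used in~\cite{gs} to separate OR-circuits from XOR-circuits.

We need the following theorem of Koll\'ar, R\'onyai, and Szab\'o~\cite{krs}. Let $r$ be a prime, let $s\ge2$, and let $N:\mathbb F_{r^s}\to\mathbb F_r$ be the field norm. \emph{For distinct $a_1,\ldots,a_s\in\mathbb F_{r^s}$, at most $s!$ elements $u$ satisfy $N(a_j+u)=1$ for all $j$.} The same holds with any $\gamma\in\mathbb F_r$ in place of $1$. For $\gamma=0$ this is immediate, and otherwise we divide by an element of norm $\gamma$.

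\begin{theorem}
\label{thm:explicit}
For infinitely many $n$, one can construct in deterministic time polynomial in $n$ a graph $G$ with
\[
\OR(G)\le n^{1+O(1/\log\log n)}\qquad\text{and}\qquad\SUM(G)\ge n^2\,2^{-O(\sqrt{\log n\log\log n})}.
\]
\end{theorem}

\begin{proof}
For a large integer $q$, put
\[
d=q^{16},\qquad D=q^{15},\qquad s=q^8,\qquad n=q^d.
\]
Let $L$ and $R$ be copies of the grid $\{0,\ldots,q-1\}^d$, and let $\mu$ be the average of the squared Euclidean distance $\|x-y\|^2$ over $L\times R$. Call a pair \emph{close} if $\|x-y\|^2<\mu-D$, and \emph{far} if $\|x-y\|^2>\mu+D$. By Hoeffding's inequality, each kind makes up a fraction at most $\exp(-2D^2/(dq^4))=\exp(-2q^{10})$ of all pairs.

We use two additive maps on $\mathbb Z^d$. For the first, choose a prime $p$ with $d<p\le2d$, and let $H$ be the $2D\times d$ matrix over $\mathbb F_p$ with entries $H_{ji}=i^{j-1}$. Any $2D$ of its columns are linearly independent. For the second, choose a prime $r$ with $q^s\le r\le2q^s$. Split a vector into $s$ blocks of $s$ coordinates, evaluate each block as a base-$q$ number, and reduce modulo $r$. Identifying $\mathbb F_r^s$ with $\mathbb F_{r^s}$ gives an additive map $\eta:\mathbb Z^d\to\mathbb F_{r^s}$ that is injective on the grid. Let $\gamma$ be a most frequent value of $N(\eta(x+y))$ among the pairs that are not far.

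Make $x$ adjacent to $y$ if some $z\in\{0,\ldots,2q-2\}^d$ satisfies
\begin{equation}
\label{eq:witness}
\|2x-z\|^2\le\mu+D,\quad\ \|2y-z\|^2\le\mu+D,\quad\ Hz=Hx+Hy,\quad\ N(\eta(z))=\gamma.
\end{equation}
The primes, the field, the value $\gamma$, and the edges can all be found by exhaustive search in time polynomial in $n$.

We first build a small network. It consists of one subnetwork for each pair $\alpha,\beta\in\mathbb F_p^{2D}$, and different subnetworks have no junctions in common. A subnetwork has a central junction for each $z$ with $Hz=\alpha+\beta$ and $N(\eta(z))=\gamma$.

Its left half changes $x$ into $z$ one coordinate at a time, merging all routes that reach the same state. The junctions of this half are triples $(i,u,\sigma)$. Here $0\le i\le d$, the first $i$ coordinates of $u$ lie in $\{0,\ldots,2q-2\}$, the other coordinates lie in $\{0,\ldots,q-1\}$, and $\sigma$ is an integer between $0$ and $\mu+D$. The arcs are as follows:
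\begin{itemize}
\item Each $x\in L$ with $Hx=\alpha$ has an arc to $(0,x,0)$.
\item There is an arc from $(i-1,u,\sigma)$ to $(i,u',\sigma+(2u_i-u'_i)^2)$ whenever both are junctions and $u'$ agrees with $u$ outside coordinate $i$.
\item Each $(d,z,\sigma)$ has an arc to the central junction for $z$, if there is one.
\end{itemize}
Thus $x$ reaches the central junction for $z$ exactly when $Hx=\alpha$ and $\|2x-z\|^2\le\mu+D$. The right half is a separate copy with its arcs reversed, using $R$ and $\beta$ in place of $L$ and $\alpha$. The whole network realizes~\eqref{eq:witness}. Its size is at most
\[
p^{4D}(2q)^d\,q^{O(1)}=n\,2^{O(d)}=n^{1+O(1/\log\log n)}.
\]

For the lower bound, let $(x,y)$ be an edge that is not close, and let $z$ satisfy~\eqref{eq:witness}. The parallelogram identity gives
\[
\|z-x-y\|^2=\tfrac12\|2x-z\|^2+\tfrac12\|2y-z\|^2-\|x-y\|^2\le2D.
\]
So the integer vector $z-x-y$ has at most $2D$ nonzero coordinates. It lies in the kernel of $H$, and therefore vanishes modulo $p$. Its coordinates have absolute value less than $p$, so $z=x+y$. Hence $N(\eta(x)+\eta(y))=\gamma$.

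For this proof, set $K=s!+1$. By the theorem of Koll\'ar, R\'onyai, and Szab\'o, every $K\times K$ biclique contains a close edge. Assigning $K^2$ to close edges and $0$ to the others thus gives a $K$-penalty.

Every pair that is not far and has $N(\eta(x+y))=\gamma$ is an edge, as the choice $z=x+y$ shows. So $|E|\ge n^2/(2r)$. Both $r$ and $K$ are at most $2^{O(q^8\log q)}$, and for large $q$ the surplus satisfies
\[
\Delta-Kn\ge\frac{n^2}{2r}-K^2n^2\exp(-2q^{10})-Kn\ge\frac{n^2}{4r}.
\]
Lemma~\ref{lem:penalty} gives $\SUM(G)\ge n^2/(4rK^2)$. This is the claimed bound, because $q^8\log q=O(\sqrt{\log n\log\log n})$.
\end{proof}

\section{Conclusions}

We have shown that forbidding repeated routes can turn a track network of linear size into one of nearly quadratic size. For biclique covers and partitions, the largest ratio is $\Theta(n/\log^2 n)$. For unrestricted depth, Theorem~\ref{thm:three} and~\eqref{eq:trivial} place it between $\Omega(n/\log^2 n)$ and $O(n/\log n)$, and we have not closed this last factor. Our argument needs each edge to have exactly one route. It therefore says nothing about whether OR-circuits can be much smaller than XOR-circuits, in which routes may cancel.

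\end{document}
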